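\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Bilinear averaging operators]
{Boundedness of bilinear averaging operators with general measures below $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilinear averages $\int f_1(x-\Theta t)f_2(x-\Theta t+t)\,d\nu(t)$ with an arbitrary probability measure $\nu$ on $\R^n$ are considered.
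For almost every matrix $\Theta$, the range of H\"older estimates into $L^p$, $p<1$, is determined up to its boundary by a linear testing inequality which involves only $\nu$.
A version for scalar slopes in the plane is derived from the three-dimensional Kakeya theorem.
As an application, we find the optimal range for compactly supported measures of Fourier dimension $d$, which is $1/p<1+d/n$ on the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

For a Borel probability measure $\nu$ on $\R^n$ and a real $n\times n$ matrix $\Theta$, the bilinear averaging operator $T_{\nu,\Theta}$ is given by
\[
T_{\nu,\Theta}(f_1,f_2)(x)=\int_{\R^n}f_1(x-\Theta t)\,f_2(x-\Theta t+t)\,d\nu(t),\quad x\in\R^n.
\]
We call $\Theta$ the slope. Every operator $\int f_1(x-L_1t)f_2(x-L_2t)\,d\mu(t)$ with $L_1-L_2$ invertible has this form, with $\nu=(L_1-L_2)_*\mu$ and $\Theta=L_1(L_1-L_2)^{-1}$.
The classical average $\int f_1(x-t)f_2(x+t)\,d\mu(t)$ has slope $1/2$.

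Throughout, $0<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. We are concerned with the estimate
\begin{equation}\label{strong}
\|T_{\nu,\Theta}(f_1,f_2)\|_{L^p}\le C\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}.
\end{equation}
We say that $T_{\nu,\Theta}$ is of restricted weak type $(p_1,p_2,p)$ if
\begin{equation}\label{rwt}
|\{T_{\nu,\Theta}(\chi_{E_1},\chi_{E_2})>h\}|\le Ch^{-p}|E_1|^{1-a}|E_2|^{a},\qquad a=p/p_2,
\end{equation}
for all $h>0$ and all Borel sets $E_1,E_2$ of finite measure.

If $p\ge1$, then \eqref{strong} always holds, by the inequalities of Minkowski and H\"older.
The first result for $p<1$ was obtained by Kenig--Stein and Grafakos--Kalton.

\begin{thmA}[\cite{KS,GK}]
If $\nu$ is the normalized Lebesgue measure on a ball, then $T_{\nu,1/2}$ is bounded from $L^1\times L^1$ to $L^{1/2}$.
\end{thmA}

Grafakos--Soria \cite{GS} studied general bilinear convolutions with nonnegative kernels.
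They showed that integrability of the kernel is necessary but no longer sufficient when $p<1$, and gave some necessary and some sufficient conditions.
Recently, Alves--\v{C}olovi\'c--Grafakos \cite{ACG} showed that a natural family of estimates with $p<1$ in terms of the size of the kernel fails already for $n=1$ and slope $1/2$.
For singular measures, the general sufficient condition available is the following one of Iosevich--Palsson--Sovine.
See also \cite{GIKL}, and \cite{Borges,Cen,Wei} for averages over hypersurfaces of $\R^{2n}$.
Recall that $\nu$ is called $L^p$-improving if $f\mapsto\nu*f$ is bounded from $L^q$ to $L^r$ for some $1\le q<r\le\infty$.

\begin{thmB}[{\cite[Proposition 4.2]{IPS}}]
Let $\nu$ have compact support, and let $f\mapsto\nu*f$ be bounded from $L^q$ to $L^r$ with $q<r$. Then \eqref{strong} holds with $(p_1,p_2)=(r',q)$ for every $\Theta$.
\end{thmB}

These works leave open the problem of deciding, for a given measure, which estimates with $p<1$ hold.
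To our knowledge, it was also not known whether the hypothesis of Theorem B is necessary in any general sense, or which range follows from the decay of $\widehat\nu$.
We solve the first problem for all $\nu$ and almost all $\Theta$, up to the boundary, and use the solution to answer the other two questions.
The answer is expressed by the following quantity.

\begin{dfn}\label{dfn}
A linear operator $S$ is \emph{dominated by $\nu$} if
\[
Sf(y)=\int_{\R^n}k(y,t)f(y+t)\,d\nu(t)
\]
with a Borel function $0\le k\le1$. Its testing constant is
\[
[S]=\sup_{Q,v}\frac1{|Q|}\int_QS\chi_{Q+v}(y)\,dy,
\]
where $Q$ runs over the cubes with sides parallel to the axes and $v$ over $\R^n$.
For $0<a<1$, we denote by $\gamma_\nu(a)$ the supremum of all $\gamma\ge0$ for which there is a constant $C$ such that
\begin{equation}\label{testing}
\|S\|_{L^{1/a}\to L^{1/a}}\le C[S]^\gamma\quad\text{for all $S$ dominated by $\nu$.}
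\end{equation}
\end{dfn}

The following is the main theorem. It needs no regularity and no condition on the support of $\nu$.

\begin{thm}\label{main}
Let $\nu$ be a Borel probability measure on $\R^n$.
\begin{enumerate}
\item If $0<1-p<\gamma_\nu(p/p_2)$, then \eqref{strong} holds for every $\Theta$, uniformly for $\Theta$ in bounded sets.
\item For Lebesgue almost every $\Theta\in\R^{n\times n}$, the operator $T_{\nu,\Theta}$ is not of restricted weak type $(p_1,p_2,p)$ for any exponents with $1-p>\gamma_\nu(p/p_2)$.
\end{enumerate}
\end{thm}

For $n\ge2$ the scalar matrices form a null set, so that (2) says nothing about them.
In the plane they can be treated by testing on rectangles.
Let $[S]_*$ and $\gamma^*_\nu$ be defined as above, with $Q$ running over the rectangles of all orientations.

\begin{thm}\label{planar}
Let $\nu$ be a compactly supported probability measure on $\R^2$.
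Assume that, for some $0<\kappa\le1$, every strip of width $w$ has $\nu$-measure at most $Cw^\kappa$.
Then Theorem \ref{main} holds for the slopes $\Theta=\theta I$, with $\gamma_\nu$ replaced by $\gamma_\nu^*$ and with ``almost every'' referring to $\theta\in\R$.
\end{thm}

A first consequence of Theorem \ref{main} is a converse of Theorem B.

\begin{cor}\label{improving}
Let $\nu$ have compact support and satisfy $\nu(B(t,r))\le Cr^\kappa$ for some $\kappa>0$ and all $t,r$.
If $\nu$ is $L^p$-improving, then \eqref{strong} holds with some $p<1$ for all $\Theta$.
If it is not, then for almost every $\Theta$ there is no restricted weak type estimate with $p<1$.
\end{cor}

The exponents given by Theorem B, however, can be far from the true ones.
For $0<d\le s\le n$, we consider the conditions that, for every $\eps>0$,
\begin{align}
|\widehat\nu(\xi)|&\le C_\eps(1+|\xi|)^{-d/2+\eps},\quad \xi\in\R^n,\label{F}\\
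\nu(B(t,r))&\ge c_\eps r^{s+\eps},\quad t\in\supp\nu,\ 0<r\le1.\label{L}
\end{align}
The first says that the Fourier dimension of $\nu$ is at least $d$.

\begin{thm}\label{fourier}
Let $\nu$ be a compactly supported probability measure satisfying \eqref{F}.
Set $D=(n+d)/2$, or $D=\min\{s,(n+d)/2\}$ if \eqref{L} also holds.
Then $\gamma_\nu(a)\ge(d/D)\min\{a,1-a\}$. Consequently, \eqref{strong} holds for every $\Theta$ if
\begin{equation}\label{range}
1<\frac1p<1+\frac dD\min\left\{\frac1{p_1},\frac1{p_2}\right\}.
\end{equation}
\end{thm}

This range is optimal for all values of the parameters.

\begin{thm}\label{sharp}
Let $0<d\le D\le(n+d)/2$. There exists a compactly supported probability measure $\nu$ which satisfies \eqref{F} and \eqref{L} with $s=D$, and for which
$\gamma_\nu(a)=(d/D)\min\{a,1-a\}$.
Consequently, for almost every $\Theta$, the estimate \eqref{strong} fails whenever $1/p>1+(d/D)\min\{1/p_1,1/p_2\}$.
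\end{thm}

Some remarks on these results are in order.

First, let $p_1=p_2$. Under \eqref{F} alone, the usual interpolation argument and Theorem B give $1/p<1+d/(2n)$, while \eqref{range} reads $1/p<1+d/n$.
For an Ahlfors regular Salem measure of dimension $d<n$, the same argument gives $1/p<1+d/(2n-d)$.
In this case $D=d$, and Theorem \ref{fourier} gives \eqref{strong} for all $p_1,p_2>1$, however small $d$ is.

Secondly, the exceptional set in Theorem \ref{main} (2) cannot be removed, since $T_{\nu,0}$ is bounded whenever $p_2\ge1$.
For a prescribed slope, our condition is thus only sufficient.
(For trilinear averages, a dependence on the arithmetic of the slope was found by Christ \cite{Christ}.)
We do not decide the boundary case $1-p=\gamma_\nu(p/p_2)$, and we have no characterization for scalar slopes when $n\ge3$.

The paper is organized as follows.
Section \ref{prelim} contains the notation, elementary properties of $\gamma_\nu$, and a projection estimate valid for arbitrary measures.
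Theorem \ref{main} and Corollary \ref{improving} are proved in Section \ref{sec-main}.
Sections \ref{sec-planar}, \ref{sec-fourier} and \ref{sec-sharp} are devoted to Theorems \ref{planar}, \ref{fourier} and \ref{sharp}, respectively.
An interpolation lemma is proved in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Basic notations}
We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $n$, $\nu$ and fixed parameters, but not on the operator $S$, the functions, the sets $E_1,E_2$ or the scales.
Balls $B(t,r)$ are open, $|\Theta|$ is the Hilbert--Schmidt norm, and $\widehat\nu(\xi)=\int e^{-it\cdot\xi}\,d\nu(t)$.
All sets and functions are Borel. Since the operators are positive, it suffices to consider nonnegative functions.
We put $A_\nu f(y)=\int f(y+t)\,d\nu(t)$.

\subsection{Dominated operators}
Let $S$ be dominated by $\nu$, with kernel $k$.
It is a contraction on every $L^q$, $1\le q\le\infty$, and $[S]\le1$.
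If $[S]=0$ then $S=0$, and we disregard this case.
We associate with $S$ the measure and the functions
\[
d\omega_S=k(y,t)\,dy\,d\nu(t),\qquad F_\Theta(x)=\int k(x-\Theta t,t)\,d\nu(t).
\]
Thus $F_\Theta$ is the density of the image of $\omega_S$ under $(y,t)\mapsto y+\Theta t$.
For a cube $Q$, each of the sets $(Q+v)\pm Q$ is covered by $2^n$ translates of $Q$. Hence
\begin{equation}\label{box}
2^{-n}[S]\le\sup_{Q,v}\frac{\omega_S(Q\times(Q+v))}{|Q|}\le2^n[S].
\end{equation}
The same holds for rectangles and $[S]_*$.

The next lemma is a case of the Marcinkiewicz theorem. Its proof is given in the Appendix.

\begin{lem}\label{interp}
Let $U(f_1,f_2)$ be $T_{\nu,\Theta}(f_1,f_2)$ or $f_1Sf_2$. Let $0<p\le1$ and $0<\eps<\min\{a,1-a\}$. If
\[
\int U(\chi_{E_1},\chi_{E_2})^p\le A|E_1|^{1-b}|E_2|^b\quad\text{for }b=a\pm\eps
\]
and all $E_1,E_2$, then
$\int U(f_1,f_2)^p\le C_{p,a,\eps}A\|f_1\|_{L^{p/(1-a)}}^p\|f_2\|_{L^{p/a}}^p$.
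\end{lem}

\begin{lem}\label{gamma}
The following assertions hold, and so do their analogues for $\gamma_\nu^*$ and $[S]_*$.
\begin{enumerate}
\item The function $\gamma_\nu$ takes values in $[0,1]$, is concave and continuous on $(0,1)$, and satisfies $\gamma_\nu(a)=\gamma_\nu(1-a)$.
\item Suppose that
\begin{equation}\label{restricted}
\int_{E_1}S\chi_{E_2}\lesssim[S]^\gamma|E_1|^{1-a}|E_2|^a
\end{equation}
for all $E_1,E_2$ and all $S$ dominated by $\nu$.
Then $\gamma_\nu(b)\ge\gamma\min\{b/a,(1-b)/(1-a)\}$ for $0<b<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking for $k$ a small constant shows that $\gamma_\nu\le1$.
Concavity follows from the Riesz--Thorin theorem, and implies continuity.
The adjoint of $S$, conjugated by $y\mapsto-y$, is dominated by $\nu$ with kernel $k(-y-t,t)$ and has the same testing constant. This gives the symmetry.

For (2), take geometric means of \eqref{restricted} with $\int_{E_1}S\chi_{E_2}\le|E_l|$, $l=1,2$.
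We obtain \eqref{restricted} with $(a,\gamma)$ replaced by $(b,\gamma\min\{b/a,(1-b)/(1-a)\})$, for every $b$.
Since $[S]\le1$, any smaller exponent is admissible in a neighborhood of $b$, and Lemma \ref{interp} with $p=1$ applies.
\end{proof}

\subsection{Key estimate}
The following estimate is based on Kaufman's proof \cite{Kaufman} of Marstrand's projection theorem.
For a general $\nu$, arbitrarily many scales may contribute to the energy integral.
We overcome this by charging each pair of points to its lighter member, a device related to the heavy path decomposition of trees \cite{ST}.

\begin{prop}\label{key}
Let $R\ge1$. Let $S$ be dominated by $\nu$ with $[S]\le\lambda\le1$, and suppose that the total mass $I$ of $\omega_S$ is finite. Then
\[
\int_{|\Theta|\le R}\|F_\Theta\|_{L^2}^2\,d\Theta\le C_{n,R}\,\lambda\log(2/\lambda)\,I.
\]
\end{prop}

\begin{proof}
The left hand side equals $\iint H(t,t')\,d\nu(t)d\nu(t')$, where
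\[
H(t,t')=\int_{|\Theta|\le R}\int k(y,t)\,k(y+\Theta(t-t'),t')\,dy\,d\Theta
\]
is symmetric in $t,t'$.

On the diagonal only atoms contribute.
If $t$ is an atom, then $\nu(\{t\})\int_Qk(y,t)\,dy\le\int_QS\chi_{Q+t}\le\lambda|Q|$ for every cube $Q$.
Hence $\nu(\{t\})k(y,t)\le\lambda$ for almost every $y$, and the diagonal contributes at most
\[
C\sum_t\nu(\{t\})^2\int k(y,t)^2\,dy\le C\lambda I.
\]

Let $r=|t-t'|>0$. By rotation invariance, the image of Lebesgue measure on $\{|\Theta|\le R\}$ under $\Theta\mapsto\Theta(t-t')$ has density at most $Cr^{-n}\chi_{B(0,Rr)}$. Thus
\begin{equation}\label{H}
H(t,t')\lesssim r^{-n}\int k(y,t)\int_{B(y,Rr)}k(y',t')\,dy'\,dy.
\end{equation}
By symmetry, it is enough to integrate over the pairs for which
\[
\nu(B(t,r/2))\le\nu(B(t',r/2)).
\]
These two balls are disjoint and contained in $B(t,3r/2)$.
Put $m_l(t)=\nu(B(t,2^l))$. It follows that, for such a pair, the integer $l$ with $2^l\le r<2^{l+1}$ belongs to
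\[
J(t)=\{l\in\Z:\ m_{l+2}(t)\ge2m_{l-1}(t)\}.
\]
By \eqref{H}, these pairs contribute at most a constant times
\[
\int\sum_{l\in J(t)}2^{-ln}\,\omega_S\big(B(y,R2^{l+1})\times B(t,2^{l+1})\big)\,d\omega_S(y,t).
\]
By \eqref{box} and $k\le1$, the $l$-th term is $\lesssim\min\{\lambda,m_{l+2}(t)\}$.
If $l<l'$ lie in $J(t)$ and are congruent modulo $3$, then $m_{l'+2}(t)\ge2m_{l'-1}(t)\ge2m_{l+2}(t)$.
So each interval $(2^{-i-1},2^{-i}]$ contains $m_{l+2}(t)$ for at most three $l\in J(t)$. Therefore
\[
\sum_{l\in J(t)}\min\{\lambda,m_{l+2}(t)\}\le3\sum_{i\ge0}\min\{\lambda,2^{-i}\}\lesssim\lambda\log(2/\lambda),
\]
which proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $a=p/p_2$. By Lemma \ref{gamma}, there are $\gamma>1-p$ and $\eps>0$ such that \eqref{testing} holds with $a$ replaced by $b=a\pm\eps$.
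Put $F=T_{\nu,\Theta}(\chi_{E_1},\chi_{E_2})$, so that $0\le F\le1$.
For $\lambda=2^{-j}$, $j\ge0$, let $X=\{\lambda/2<F\le\lambda\}$, and let $S$ have the kernel
\[
k(y,t)=\chi_{E_1}(y)\chi_{E_2}(y+t)\chi_X(y+\Theta t).
\]
If $y\in Q$ and $y+t\in Q+v$, then $x=y+\Theta t$ lies in $Q^\Theta=(I-\Theta)Q+\Theta(Q+v)$.
Changing variables from $y$ to $x$, we get
\begin{equation}\label{QTheta}
\int_QS\chi_{Q+v}\le\int_{X\cap Q^\Theta}F\le\lambda|Q^\Theta|\lesssim(1+|\Theta|)^n\lambda|Q|.
\end{equation}
Hence $[S]\lesssim\lambda$, uniformly for bounded $\Theta$, and
\[
\frac\lambda2|X|\le\int_XF=\int_{E_1}S\chi_{E_2}\lesssim\lambda^\gamma|E_1|^{1-b}|E_2|^b.
\]
Since $p-1+\gamma>0$, summation over $j$ gives $\int F^p\lesssim|E_1|^{1-b}|E_2|^b$ for $b=a\pm\eps$.
Now Lemma \ref{interp} yields \eqref{strong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
We begin with two reductions.
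The inequality \eqref{rwt} always holds for $(p,a)=(1,0)$ and $(1,1)$, and the set of $(p,a)$ for which it holds is convex.
Thus, if it holds at a point with $1-p>\gamma_\nu(a)$, then by the continuity of $\gamma_\nu$ it holds at a rational point with the same property.
So we may fix $(p,a)$. It remains to show that $\gamma_\nu(a)\ge1-p$ if \eqref{rwt} holds for a set of slopes which is not null.

For $R\in\mathbb N$, let $Z_R$ be the set of $\Theta$ with $|\Theta|\le R$ for which \eqref{rwt} holds with $C=R$.
This set is compact, by Fatou's lemma and the continuity of $\Theta\mapsto T_{\nu,\Theta}(\chi_{E_1},\chi_{E_2})$ in $L^1$.
We fix $R$ such that $Z=Z_R$ has positive measure.

Let $S$ be dominated by $\nu$, let $\lambda=[S]$, and let $E_1,E_2$ have finite measure.
Multiply the kernel of $S$ by $\chi_{E_1}(y)\chi_{E_2}(y+t)$.
This changes neither $I=\int_{E_1}S\chi_{E_2}$ nor the bound $[S]\le\lambda$. Moreover, we now have
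\[
\int F_\Theta=\omega_S(\R^{2n})=I,\qquad F_\Theta\le T_{\nu,\Theta}(\chi_{E_1},\chi_{E_2}).
\]
As $p<1$, the inequality \eqref{rwt} implies that, for $\Theta\in Z$ and $\tau>0$,
\begin{equation}\label{trunc}
\int\min\{F_\Theta,\tau\}=\int_0^\tau|\{F_\Theta>h\}|\,dh\lesssim\tau^{1-p}|E_1|^{1-a}|E_2|^a.
\end{equation}
By Proposition \ref{key}, some $\Theta\in Z$ satisfies $\|F_\Theta\|_{L^2}^2\le\tau I/2$ with $\tau=C\lambda\log(2/\lambda)$, where $C$ depends only on $n$, $R$ and the measure of $Z$.
For this $\Theta$,
\[
I\le\int\min\{F_\Theta,\tau\}+\tau^{-1}\|F_\Theta\|_{L^2}^2\le\int\min\{F_\Theta,\tau\}+I/2.
\]
Together with \eqref{trunc}, this gives \eqref{restricted} for every $\gamma<1-p$.
By Lemma \ref{gamma} (2), we conclude that $\gamma_\nu(a)\ge1-p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{improving}]
The first assertion is Theorem B.
For the second, by Theorem \ref{main} (2) it suffices to show that $\nu$ is $L^p$-improving if $\gamma_\nu$ does not vanish identically.
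In that case $\gamma_\nu(1/2)>0$ by Lemma \ref{gamma} (1), and we fix $0<\gamma<\min\{\gamma_\nu(1/2),1/2\}$.
Note that $\kappa\le n$. Let $S$ have the kernel $\chi_{E_1}(y)$. For a cube $Q$ of side $\ell$,
\[
\omega_S(Q\times(Q+v))\lesssim\min\{|E_1|,\ell^n\}\,\ell^\kappa\le|E_1|^{\kappa/n}\ell^n.
\]
So $[S]\lesssim|E_1|^{\kappa/n}$ by \eqref{box}, and \eqref{testing} gives
\[
\int_{E_1}A_\nu\chi_{E_2}\lesssim|E_1|^{1/2+\gamma\kappa/n}|E_2|^{1/2}.
\]
Thus $A_\nu$ is of restricted weak type $(2,r)$ for some $r>2$.
Interpolation with its boundedness on $L^1$ shows that $\nu$ is $L^p$-improving.
\end{proof}

\section{Proof of Theorem \ref{planar}}\label{sec-planar}

For a rectangle $Q\subset\R^2$ and $\Theta=\theta I$, we have $|Q^\Theta|=(|1-\theta|+|\theta|)^2|Q|$.
Hence \eqref{QTheta} holds for rectangles, and the assertion (1) follows as before.

For the assertion (2), we need a substitute for Proposition \ref{key}. It comes from the theorem of Wang--Zahl.
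A $\delta$-tube is the $\delta$-neighborhood of a unit segment, and tubes $T,T'$ are essentially distinct if $|T\cap T'|\le|T|/2$.

\begin{thmC}[{\cite[Corollary 1.10]{WZ}}]
For every $\eps>0$ there is $K$ such that the following holds for all sufficiently small $\delta$.
Let $\mathbb T$ be a set of essentially distinct $\delta$-tubes in the unit ball of $\R^3$ such that each convex set $V$ contains at most $m|V|/|T|$ of them.
If $Y(T)\subset T$ and $|Y(T)|\ge\rho|T|$ for $T\in\mathbb T$, then
$|\bigcup_{T\in\mathbb T}Y(T)|\ge\delta^\eps\rho^Km^{-1}(\#\mathbb T)|T|$.
\end{thmC}

We first pass to a weighted form by random sampling.

\begin{lem}\label{weighted}
Let $R\ge1$, $\eps>0$, and let $Z\subset\R$ have positive measure.
Let $\omega$ be a measure on $\R^2\times B(0,R)$ of finite mass $I$ such that $\omega(W\times(W+v))\le\lambda|W|$ for all rectangles $W$ and all $v$.
Put $g_\theta(x)=\delta^{-2}\omega(\{(y,t):|y+\theta t-x|<\delta\})$. Then
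\[
\int_Z\int\min\{g_\theta(x),\lambda\}\,dx\,d\theta\gtrsim\delta^\eps I
\]
for all small $\delta$. The constant and the smallness of $\delta$ depend only on $R$, $Z$ and $\eps$.
\end{lem}

\begin{proof}
The substitution $(y,t,\theta)\mapsto(y+\theta_0t,ht,(\theta-\theta_0)/h)$ preserves $y+\theta t$ and changes $\lambda$ by a constant factor.
Taking $h=1/(10R)$ and a suitable $\theta_0$, and shrinking $Z$, we may assume that $Z\subset[-1/4,1/4]$ and that $|t|\le1/10$ on $\supp\omega$.
Next split $\omega$ according to a grid of squares of side $1/10$ in $y$.
The corresponding functions $g_\theta$ have supports of bounded overlap, so we may also assume that $|y|\le1/10$ on $\supp\omega$.

For $|y|,|t|\le1/10$, let $T(y,t)$ be the $\delta$-tube with center $(y,0)$ and direction $(t,1)$. It lies in the unit ball and contains the set
\[
Y(y,t)=\{(x,\theta):\ \theta\in Z,\ |y+\theta t-x|<\delta\},
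\]
whose measure is $\pi|Z|\delta^2$.
Let $\mathcal B$ be the family of boxes $W\times(W+v)$ of the following kind. The rectangle $W$ has sides of the form $2^i\delta\in[\delta,100]$ and inclination in $\delta\Z\cap[0,\pi]$, and the centers of $W$ and $W+v$ lie in $\delta\Z^2\cap B(0,1)$.
Then $\#\mathcal B\le\delta^{-C}$.

We claim that, for every convex set $V$, the pairs $(y,t)$ with $T(y,t)\subset V$ lie in one box of $\mathcal B$ with $|W|\lesssim|V|$.
We may assume that $T(y_0,t_0)\subset V\subset B(0,1)$.
The set $V_0=\{x:(x,0)\in V-V\}$ is convex and symmetric, and $B(0,\delta)\subset V_0\subset B(0,2)$.
Since $V-V$ contains the cone with base $V_0\times\{0\}$ and apex $(t_0/2,1/2)$, we have $|V_0|\le6|V-V|\lesssim|V|$.
If $T(y,t)\subset V$, then $y-y_0$ and $y-y_0+(t-t_0)/4$ lie in $V_0$. So both $y-y_0$ and $t-t_0$ lie in $8V_0$.
Enclose $8V_0$ in a rectangle of comparable area. Rounding its center and inclination enlarges its sides by $O(\delta)$, and the claim follows.

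Put $L=\delta^{-\eps/3}$. Call a finite configuration $\Pi$ of pairs $(y,t)$ \emph{regular} if each box of $\mathcal B$ contains at most $L|W|\delta^{-2}$ of its points.
By the claim, each convex set $V$ then contains $O(L|V|\delta^{-2})$ of the corresponding tubes, counted with multiplicity.
The tubes which are not essentially distinct from a given one lie in a bounded dilate of it.
So a maximal essentially distinct subfamily has $\gtrsim\#\Pi/L$ members.
Theorem C, with $\eps/3$ in place of $\eps$, gives
\begin{equation}\label{union}
\Big|\bigcup_{(y,t)\in\Pi}Y(y,t)\Big|\gtrsim\delta^{2+\eps}\,\#\Pi\quad\text{if $\Pi$ is regular.}
\end{equation}

Now let $\Pi$ be a Poisson process with intensity $\omega/(\lambda\delta^2)$.
The number $N$ of its points in a box of $\mathcal B$ has mean at most $\mu=|W|\delta^{-2}$, and $\mu\ge1$. Hence, for small $\delta$,
\[
\mathbb P(N+1>L\mu)\le e^{1-L\mu}\,\mathbb Ee^N\le e^{1+(e-1-L)\mu}\le e^{e-L}.
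\]
Since $e^{e-L}\#\mathcal B\le1/2$ for small $\delta$, the configuration obtained by adding any fixed point to $\Pi$ is regular with probability at least $1/2$.
The Mecke formula \cite[Theorem 4.1]{LP} therefore gives
\[
\mathbb E\big[\#\Pi\cdot\chi_{\{\Pi\text{ regular}\}}\big]\ge I/(2\lambda\delta^2).
\]
On the other hand, a point $(x,\theta)$ with $\theta\in Z$ belongs to the union in \eqref{union} with probability at most $\min\{g_\theta(x)/\lambda,1\}$.
Taking expectations in \eqref{union}, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}, assertion (2)]
We make the same reductions as in Section \ref{sec-main}.
They give a compact set $Z\subset\R$ of positive measure on which \eqref{trunc} holds, and we must prove
\begin{equation}\label{goal}
I=\int_{E_1}S\chi_{E_2}\lesssim\lambda^\gamma|E_1|^{1-a}|E_2|^a,\qquad 0<\gamma<1-p.
\end{equation}
Here $\lambda$ is $4$ times the constant $[S]_*$ of the given operator, and the kernel $k$ has been cut off so that its integral is $I$.
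The estimate is trivial unless $\lambda$ is small.
Set $\delta=\lambda^{1/\kappa}$, write $F_\theta=F_{\theta I}$, and let $P$ be the average over discs of radius $\delta$.

The scales below $\delta$ are controlled by the velocity averaging argument of \cite{GLPS}.
Let $\widehat k(\xi,t)$ be the Fourier transform of $k$ in $y$. Then
$\widehat{F_\theta}(\xi)=\int e^{-i\theta t\cdot\xi}\widehat k(\xi,t)\,d\nu(t)$.
Choose an integrable $\varphi\ge\chi_Z$ with $\supp\widehat\varphi\subset[-1,1]$. The assumption on strips gives
\begin{align*}
\int\varphi(\theta)|\widehat{F_\theta}(\xi)|^2\,d\theta
&\lesssim\iint_{|(t-t')\cdot\xi|\le1}|\widehat k(\xi,t)||\widehat k(\xi,t')|\,d\nu(t)d\nu(t')\\
&\lesssim|\xi|^{-\kappa}\int|\widehat k(\xi,t)|^2\,d\nu(t).
\end{align*}
The square of the symbol of $1-P$ is $O((\delta|\xi|)^\kappa)$, and $k^2\le k$. Hence
\begin{equation}\label{averaging}
\int_Z\|F_\theta-PF_\theta\|_{L^2}^2\,d\theta\lesssim\delta^\kappa I=\lambda I.
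\end{equation}

Let $\eps>0$ and $\tau=\lambda\delta^{-2\eps}$.
Split $F=F_\theta$ as $F^{(1)}+F^{(2)}+F^{(3)}$ according to the sets
\[
\{F\le\tau\},\qquad\{F>\tau,\ F>2PF\},\qquad\{\tau<F\le2PF\}.
\]
We have $F^{(1)}\le\min\{F,\tau\}$ and $F^{(2)}\le4\tau^{-1}|F-PF|^2$.
If $PF^{(3)}(x)>0$, then the average of $F$ over $B(x,2\delta)$ exceeds $\tau/8$. The set of such $x$ has measure at most $8I/\tau$. Therefore
\[
\int\min\{PF,\lambda\}\le\int\min\{F,\tau\}+\frac4\tau\|F-PF\|_{L^2}^2+\frac{8\lambda I}\tau.
\]
By \eqref{box}, Lemma \ref{weighted} applies to $\omega_S$, and $g_\theta=\pi PF_\theta$.
Integrating over $Z$ and using \eqref{trunc} and \eqref{averaging}, we obtain
\[
\delta^\eps I\lesssim\tau^{1-p}|E_1|^{1-a}|E_2|^a+\delta^{2\eps}I.
\]
For small $\lambda$ the last term is absorbed, so that $I\lesssim\lambda^{1-p-3\eps/\kappa}|E_1|^{1-a}|E_2|^a$.
This is \eqref{goal}, and Lemma \ref{gamma} (2) gives $\gamma^*_\nu(a)\ge1-p$.
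\end{proof}

\section{Proof of Theorem \ref{fourier}}\label{sec-fourier}

We prove the following statement.

\begin{prop}\label{decay}
Let $0<\beta\le\min\{\sigma,n/2\}$. Let $\nu$ be a compactly supported probability measure with $|\widehat\nu(\xi)|\lesssim(1+|\xi|)^{-\beta}$. Assume one of the following:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\sigma=n/2$;
\item $\nu(B(t,r))\gtrsim r^{\beta+\sigma}$ for $t\in\supp\nu$ and $0<r\le1$.
\end{enumerate}
Then \eqref{restricted} holds with $a=1/2$ for every $\gamma<\gamma_0=\beta/(\beta+\sigma)$.
\end{prop}

To deduce Theorem \ref{fourier}, take $\beta=d/2-\eps$, and take $\sigma=n/2$ or, under \eqref{L}, $\sigma=s+\eps-\beta$.
Letting $\eps\to0$ and using Lemma \ref{gamma} (2), we get $\gamma_\nu(a)\ge(d/D)\min\{a,1-a\}$.
The range \eqref{range} then follows from Theorem \ref{main} (1).

The proof of the proposition combines a pigeonholing of densities at finitely many scales with a separation of high and low frequencies.
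Arguments of this type are used in incidence geometry; see Guth--Solomon--Wang \cite{GSW} and Fu--Ren \cite{FR}.
Below, $\eta\le1/2$ is a power of $2$ and $r_i=\eta^i$.

\begin{lem}\label{count}
Let $j\ge0$. Suppose that $|G_l\cap Q|\le\rho_{l,i}|Q|$ for $l=1,2$, $0\le i<j$ and all dyadic cubes $Q$ of side $r_i$. Put $\rho_{l,j}=1$. Then, uniformly in $v\in\R^n$ and $\eta$,
\[
\int_{G_1}A_\nu\chi_{G_2+v}\lesssim\eta^{-\beta}\sum_{i=0}^jr_i^\beta(\rho_{1,i}\rho_{2,i})^{1/2}\,|G_1|^{1/2}|G_2|^{1/2}.
\]
\end{lem}

\begin{proof}
The left hand side is $\lesssim\int(1+|\xi|)^{-\beta}|\widehat{\chi_{G_1}}||\widehat{\chi_{G_2}}|\,d\xi$.
For $i<j$, let $\Omega_i$ be the set of $\xi$ for which $i$ is the least nonnegative index with $|\xi|\le1/r_i$. Let $\Omega_j$ be the remaining set.
On $\Omega_i$ we have $(1+|\xi|)^{-\beta}\le\eta^{-\beta}r_i^\beta$.
For $i<j$, the function $\psi_i=r_i^{-n}\chi_{[0,r_i]^n}$ satisfies $|\widehat{\psi_i}|\gtrsim1$ on $\Omega_i$. Hence
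\[
\int_{\Omega_i}|\widehat{\chi_{G_l}}|^2\lesssim\|\psi_i*\chi_{G_l}\|_{L^\infty}\|\psi_i*\chi_{G_l}\|_{L^1}\lesssim\rho_{l,i}|G_l|.
\]
The same bound for $i=j$ is Plancherel's theorem. The Schwarz inequality on each $\Omega_i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Fix an integer $M\ge1$, on which the constants may depend.
Write $\lambda=[S]$ and $m=(|E_1||E_2|)^{1/2}$.
Let $\eta\le1/2$ be the largest power of $2$ with $\eta^{M(\beta+\sigma)}\le\lambda$. Then
\begin{equation}\label{eta}
r_M^\beta\le\lambda^{\gamma_0},\qquad\eta^{-\beta}\lesssim\lambda^{-\gamma_0/M}.
\end{equation}

\bigskip
\noindent\textit{Decomposition of the sets.}
For $y\in E_l$ and $0\le i<M$, let $Q$ be the dyadic cube of side $r_i$ containing $y$. Let $\rho_{l,i}(y)$ be the least power of $2$ which is at least $\max\{r_M^n,|E_l\cap Q|/|Q|\}$. Put $\rho_{l,M}=1$.
Each $\rho_{l,i}$ takes $O(\log(2/\lambda))$ values.
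So $E_l$ is the union of $O(\log^M(2/\lambda))$ sets on which all $\rho_{l,i}$ are constant.
Fix such pieces $G_1\subset E_1$ and $G_2\subset E_2$. We shall show that
\begin{equation}\label{piece}
I=\int_{G_1}S\chi_{G_2}\lesssim\eta^{-\beta}\lambda^{\gamma_0}m.
\end{equation}
By \eqref{eta}, summing over the pieces and taking $M$ large then proves the proposition.

Let $w_i=(\rho_{1,i}\rho_{2,i})^{1/2}$, and choose $j\in\{0,\dots,M\}$ at which $r_j^\beta w_j$ is maximal.
Write $r=r_j$ and $w=w_j$. Since $S\le A_\nu$, Lemma \ref{count} gives
\begin{equation}\label{first}
I\lesssim\eta^{-\beta}r^\beta w\,m.
\end{equation}
If $r^\beta w=r_M^\beta$, this implies \eqref{piece}.
Otherwise $j<M$ and $\rho_{l,j}\ge w^2>r_M^{2\beta}\ge r_M^n$.
Hence $E_l$ has density greater than $\rho_{l,j}/2$ in every dyadic cube of side $r$ which meets $G_l$.
Let $G_l^*$ be the union of these cubes. Then
\begin{equation}\label{star}
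|G_l^*|\le\frac{2|E_l|}{\rho_{l,j}},\qquad
|G_l^*\cap Q|\le\frac{2\rho_{l,i}}{\rho_{l,j}}|Q|
\end{equation}
for all dyadic cubes $Q$ of side $r_i$, $i<j$. For the second inequality, note that $Q$ meets $G_l$ if it meets $G_l^*$.
We claim that
\begin{equation}\label{second}
I\lesssim\eta^{-\beta}\lambda r^{-\sigma}w^{-1}m.
\end{equation}
In both cases we use that $\int_{Q_1}S\chi_{Q_2}\le\lambda|Q_1|$ for cubes of equal size.

\bigskip
\noindent\textit{Case} (a).
For dyadic unit cubes $U_1,U_2$, put $u_l=|G_l^*\cap U_l|$.
Testing at the scales $1$ and $r$, we have
\[
\int_{G_1^*\cap U_1}S\chi_{G_2^*\cap U_2}\le\min\{\lambda,\lambda r^{-n}u_1u_2\}\le\lambda r^{-n/2}(u_1u_2)^{1/2}.
\]
The left hand side vanishes unless $\dist(U_1,U_2)\lesssim1$.
The Schwarz inequality gives $I\lesssim\lambda r^{-n/2}(|G_1^*||G_2^*|)^{1/2}$, and \eqref{second} follows from \eqref{star}.

\bigskip
\noindent\textit{Case} (b).
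Let $N$ be the number of pairs of dyadic cubes $Q_l\subset G_l^*$ of side $r$ such that $Q_2-Q_1$ meets $\supp\nu$. Then $I\le\lambda r^nN$.
For such a pair, take $t_0\in(Q_2-Q_1)\cap\supp\nu$.
If $y\in Q_1$ and $|t-t_0|<r$, then $y+t\in Q_2+rv$ for some $v\in\{-2,\dots,2\}^n$.
By the assumption (b), Lemma \ref{count}, \eqref{star} and the choice of $j$,
\[
Nr^{n+\beta+\sigma}\lesssim\sum_v\int_{G_1^*}A_\nu\chi_{G_2^*+rv}
\lesssim\eta^{-\beta}\sum_{i=0}^j\frac{r_i^\beta w_i}{w}\cdot\frac mw
\lesssim\eta^{-\beta}r^\beta\,\frac mw.
\]
This gives \eqref{second}.

\bigskip
Finally, take the geometric mean of \eqref{first} and \eqref{second} with the weights $1-\gamma_0$ and $\gamma_0$.
The powers of $r$ cancel, and we obtain $I\lesssim\eta^{-\beta}\lambda^{\gamma_0}w^{1-2\gamma_0}m$.
Since $w\le1$ and $\gamma_0\le1/2$, this proves \eqref{piece}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec-sharp}

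We take $\nu=\nu_1*\nu_2$, where $\nu_1$ is a Salem measure of dimension $d$ and $\nu_2$ is an arithmetic measure of dimension $e=D-d$.
The idea of placing arithmetic structure inside a measure with Fourier decay goes back to Hambrook--\L aba \cite{HL}.
Note that $e+D\le n$.

\bigskip
\noindent\textit{The measure $\nu_1$.}
If $d=n$, let $\nu_1$ be the normalized Lebesgue measure on a ball.
If $d<n$, we use the following result of Kahane \cite[Chapter 18]{Kahane}.
Let $X:\R\to\R^n$ be fractional Brownian motion of index $H\in(0,1)$. Let $\vartheta$ be a compactly supported probability measure on $\R$ with $\vartheta(B(u,r))\le Cr^{Hd}$.
Then, almost surely, $X$ is locally H\"older continuous of every order less than $H$, and $X_*\vartheta$ satisfies \eqref{F}.

We take $H=1/(n+1)$, let $\vartheta$ be the natural measure on a self-similar Cantor set of dimension $Hd$, and put $\nu_1=X_*\vartheta$ for one such path.
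Since $\vartheta(B(u,r))\gtrsim r^{Hd}$ on its support, H\"older continuity gives \eqref{L} with $s=d$.
Thus, in both cases, $\nu_1$ satisfies \eqref{F} and \eqref{L} with $s=d$.
In particular, $\supp\nu_1$ is covered by $O(\delta^{-d-\eps})$ balls of radius $\delta$.

\bigskip
\noindent\textit{The measure $\nu_2$.}
Let $\delta_j=2^{-j(j+1)/2}$ and $m_j=\lceil2^{je/n}\rceil\le2^j$.
Let $\nu_2$ be the distribution of $\sum_{j\ge1}\delta_j\zeta_j$, where the $\zeta_j$ are independent and uniformly distributed on $\{0,\dots,m_j-1\}^n$. Put $K=\supp\nu_2$.
The $j$-th partial sum is uniformly distributed on $M_j=\prod_{i\le j}m_i^n$ distinct points of $K\cap\delta_j\Z^n$, and the remainder lies in $[0,\delta_j]^n$.
We have $\delta_j^{-e}\le M_j\le2^{nj}\delta_j^{-e}$, $2^j=\delta_j^{-o(1)}$ and $\delta_{j+1}=\delta_j^{1+o(1)}$.
Hence, for every $\eps>0$,
\begin{equation}\label{nu2}
r^{e+\eps}\lesssim\nu_2(B(t,r))\lesssim r^{e-\eps},\quad t\in K,\ 0<r\le1.
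\end{equation}
Moreover, $K-K$ is covered by $2^{nj}M_j\lesssim\delta_j^{-e-\eps}$ cubes of side $2\delta_j$.

It follows that $\nu$ satisfies \eqref{F} and \eqref{L} with $s=D$.
By Theorem \ref{fourier} and the symmetry of $\gamma_\nu$, it only remains to prove $\gamma_\nu(a)\le ad/D$.

\bigskip
\noindent\textit{The operator $S$.}
Fix a small $\eps>0$. By the Fourier formula for the energy \cite[Theorem 3.10]{Mattila} and \eqref{F} for $\nu_1$,
\[
\iint\frac{d\nu(t)d\nu(t')}{|t-t'|^{D-\eps}}\lesssim1+\int_{|\xi|\ge1}|\widehat{\nu_2}(\xi)|^2|\xi|^{e-\eps/2-n}\,d\xi<\infty.
\]
The finiteness is obvious if $e=0$. If $e>0$, it holds because $\nu_2$ has finite $(e-\eps/2)$-energy by \eqref{nu2}.
So $\int|t-t'|^{-D+\eps}d\nu(t')$ is bounded on a set $G\subset\supp\nu$ with $\nu(G)\ge1/2$.
Thus $\nu(G\cap Q)\lesssim\ell^{D-\eps}$ for all cubes $Q$ of side $\ell$.

For $\delta=\delta_j$, we set
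\[
E_1=\{y:\dist(-y,K)<\delta\},\qquad E_2=E_1+\supp\nu,
\]
and let $S$ have the kernel $\chi_{E_1}(y)\chi_G(t)$.
We have $|E_1|\gtrsim M_j\delta^n\ge\delta^{n-e}$.
The set $E_2$ lies in the $\delta$-neighborhood of $(K-K)+\supp\nu_1$, so that $|E_2|\lesssim\delta^{n-e-d-2\eps}$.
Since $S\chi_{E_2}\ge\chi_{E_1}/2$,
\begin{equation}\label{lower}
\|S\|_{L^{1/a}\to L^{1/a}}\gtrsim\delta^{a(d+2\eps)}.
\end{equation}

For $y\in E_1$ we have $\nu_2(B(-y,2\delta))\gtrsim\delta^{e+\eps}$.
Integrating this in $y$ and using the upper bound in \eqref{nu2}, we obtain
\[
|E_1|\lesssim\delta^{n-e-\eps},\qquad|E_1\cap Q|\lesssim\delta^{n-e-2\eps}\ell^e
\]
for cubes $Q$ of side $\ell\in[\delta,1]$. Therefore
\[
\frac{\omega_S(Q\times(Q+v))}{|Q|}\lesssim
\begin{cases}
\ell^{D-\eps}&\text{if }\ell\le\delta,\\
\delta^{n-e-2\eps}\ell^{e+D-n-\eps}&\text{if }\delta\le\ell\le1,\\
\delta^{n-e-\eps}&\text{if }\ell\ge1.
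\end{cases}
\]
Since $e+D\le n$, each of these is at most $\delta^{D-3\eps}$. So $[S]\lesssim\delta^{D-3\eps}$ by \eqref{box}.

If \eqref{testing} holds, we compare it with \eqref{lower} and let $j\to\infty$. This gives $\gamma(D-3\eps)\le a(d+2\eps)$.
As $\eps$ is arbitrary, $\gamma_\nu(a)\le ad/D$.
The last assertion of Theorem \ref{sharp} now follows from Theorem \ref{main} (2).\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{interp}]
Put $x_i=|\{f_1>2^i\}|$ and $y_j=|\{f_2>2^j\}|$, and let
\[
\mathcal K(u,v)=u^{-a}v^{a-1}\min\{(u/v)^\eps,(v/u)^\eps\},\quad u,v>0.
\]
This kernel is decreasing in each variable and homogeneous of degree $-1$.
Since $f_l\le\sum_{i\in\Z}2^{i+1}\chi_{\{f_l>2^i\}}$ and $p\le1$, the hypothesis gives
\[
\int U(f_1,f_2)^p\lesssim A\sum_{i,j}2^{(i+j)p}x_iy_j\mathcal K(x_i,y_j)
\le A\sum_{i,j}2^{(i+j)p}\int_0^{x_i}\!\!\int_0^{y_j}\mathcal K(u,v)\,dv\,du,
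\]
where terms with $x_iy_j=0$ are omitted.
Let $\phi_l$ be the decreasing rearrangement of $f_l^p$.
Then $\sum_{i:\,x_i>u}2^{ip}\lesssim\phi_1(u)$, and similarly for $\phi_2$.
Substituting $v=uz$ and applying H\"older's inequality in $u$, we bound the last sum by a constant times
\begin{align*}
&\int_0^\infty\mathcal K(1,z)\int_0^\infty\phi_1(u)\phi_2(uz)\,du\,dz\\
&\le\|\phi_1\|_{L^{1/(1-a)}}\|\phi_2\|_{L^{1/a}}\int_0^\infty\min\{z^\eps,z^{-\eps}\}\,\frac{dz}z.
\end{align*}
The right hand side equals $(2/\eps)\|f_1\|_{L^{p/(1-a)}}^p\|f_2\|_{L^{p/a}}^p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG}
N. J. Alves, A. \v{C}olovi\'c and L. Grafakos,
\textit{Lorentz estimates for multilinear convolution operators}, arXiv:2608.08241.

\bibitem{Borges}
T. Borges,
\textit{Survey on bilinear spherical averages and associated maximal operators}, arXiv:2502.02765.

\bibitem{Cen}
X. Cen,
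\textit{Strong endpoint estimates for bilinear spherical averaging operators on closed hypersurfaces and curved patches}, arXiv:2611.18061.

\bibitem{Christ}
M. Christ,
\textit{On certain elementary trilinear operators}, Math. Res. Lett. \textbf{8} (2001), 43--56.

\bibitem{FR}
Y. Fu and K. Ren,
\textit{Incidence estimates for $\alpha$-dimensional tubes and $\beta$-dimensional balls in $\R^2$}, J. Fractal Geom. \textbf{11} (2024), 1--30.

\bibitem{GLPS}
F. Golse, P.-L. Lions, B. Perthame and R. Sentis,
\textit{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.

\bibitem{GK}
L. Grafakos and N. Kalton,
\textit{Some remarks on multilinear maps and interpolation}, Math. Ann. \textbf{319} (2001), 151--180.

\bibitem{GS}
L. Grafakos and J. Soria,
\textit{Translation-invariant bilinear operators with positive kernels}, Integral Equations Operator Theory \textbf{66} (2010), 253--264.

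\bibitem{GIKL}
A. Greenleaf, A. Iosevich, B. Krause and A. Liu,
\textit{Bilinear generalized Radon transforms in the plane}, arXiv:1704.00861.

\bibitem{GSW}
L. Guth, N. Solomon and H. Wang,
\textit{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.

\bibitem{HL}
K. Hambrook and I. \L aba,
\textit{On the sharpness of Mockenhaupt's restriction theorem}, Geom. Funct. Anal. \textbf{23} (2013), 1262--1277.

\bibitem{IPS}
A. Iosevich, E. A. Palsson and S. R. Sovine,
\textit{Simplex averaging operators: quasi-Banach and $L^p$-improving bounds in lower dimensions}, J. Geom. Anal. \textbf{32} (2022), Paper No. 87; arXiv:2109.09017.

\bibitem{Kahane}
J.-P. Kahane,
\textit{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{Kaufman}
R. Kaufman,
\textit{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

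\bibitem{KS}
C. E. Kenig and E. M. Stein,
\textit{Multilinear estimates and fractional integration}, Math. Res. Lett. \textbf{6} (1999), 1--15.

\bibitem{LP}
G. Last and M. Penrose,
\textit{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{Mattila}
P. Mattila,
\textit{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem{ST}
D. D. Sleator and R. E. Tarjan,
\textit{A data structure for dynamic trees}, J. Comput. System Sci. \textbf{26} (1983), 362--391.

\bibitem{WZ}
H. Wang and J. Zahl,
\textit{Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions}, arXiv:2502.17655.

\bibitem{Wei}
X. Wei,
\textit{Endpoint estimates for the bilinear circular averaging operator}, arXiv:2610.24465.

\end{thebibliography}

\end{document}
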